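\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}
\title{Discriminants and Integral Bases of All Chebyshev Radical Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

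\begin{abstract}
Let $T_d$ be the monic Chebyshev polynomial of degree $d$, and let $K=\bbq[x]/(T_d(x)-t)$. Gassert computed the discriminant of $K$ when $d$ is a power of an odd prime $\ell$ and $t$ is an integer with $t\not\equiv\pm2 \pmod{\ell^2}$ and $t\not\equiv 2\pmod 4$. We give a closed formula for every degree $d$ and every rational number $t\neq\pm2$, and we construct a basis for the ring of integers at every prime. The family includes the pure fields and the fields defined by de Moivre polynomials of odd degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $T_d\in\bbz[x]$ be the Chebyshev polynomial determined by $T_d(z+z^{-1})=z^d+z^{-d}$. A number field generated by a root of $T_d(x)-t$ is called a \emph{Chebyshev radical extension}. Since $T_d\circ T_e=T_{de}$, these fields form towers in which only finitely many primes ramify. In this paper we determine the discriminant and the ring of integers of every such extension of $\bbq$.

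\begin{notation}
Fix $d\ge2$ and $t\in\bbq\smallsetminus\{\pm2\}$. Put $\Phi(x)=T_d(x)-t$ and $K=\bbq[x]/(\Phi)$, and let $\theta$ be the class of $x$. We allow $\Phi$ to be reducible. We write $\OO_K$ for the maximal order of $K$ and $\Delta(K)$ for its discriminant. The letter $D$ denotes the discriminant of $\bbq(\sqrt{t^2-4})$, so that $D=1$ when $t^2-4$ is a square.
\end{notation}

The critical values of $T_d$ are $T_d(2\cos(j\pi/d))=2(-1)^j$ for $0<j<d$, and therefore
\begin{equation}\label{eq:disc}
\disc(\Phi)=d^d(2-t)^{\floor{(d-1)/2}}(2+t)^{\floor{d/2}}.
\end{equation}
Thus $\Phi$ is separable, and $\Delta(K)$ has the sign of \eqref{eq:disc}. What has to be found is the exponent $\nu_p(\Delta(K))$ of each prime $p$.

Gassert \cite{Gassert14} studied this problem for $t\in\bbz$ and $d=\ell^n$, with $\ell$ an odd prime. He determined when $\OO_K=\bbz[\theta]$. He also computed $\Delta(K)$ when $t\not\equiv\pm2\pmod{\ell^2}$ and $t\not\equiv2\pmod4$, and he gave generators for $\OO_K$ when $t-2$ and $t+2$ are square-free. Towers attached to $T_2$ with $\OO_K=\bbz[\theta]$ appear in work of Aitken, Hajir and Maire \cite{AHM05}, and K\"onig, Smith and Wolske \cite[Theorem 4.5]{KSW24} extended Gassert's criterion to the towers attached to any $T_d$. To our knowledge, Gassert's discriminant formula has not been extended in the same way. We remove all of its hypotheses.

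\begin{notation}
Given a prime $p$, we write $d=qm$ with $q=p^k$, $k\ge0$ and $p\nmid m$.
\end{notation}

\begin{thm}\label{th:main}
For every $d\ge2$, every $t\in\bbq\smallsetminus\{\pm2\}$ and every prime $p$,
$$\nu_p(\Delta(K))=kd-2\sum_{j=1}^{\rho}\frac{d}{p^j}+\eta,$$
where $\rho$ and $\eta$ are given as follows.
\begin{enumerate}
\item Suppose $\nu_p(t)\ge0$ and $p\nmid\gcd(2,D)$. Put $s=\frac12\nu_p(T_{p^2-1}(t)-2)$. Then $\rho=\min\{k,\lceil s\rceil-1\}$, and
$$\eta=\begin{cases}0&\text{if }p\nmid D,\\ \frac12\left(dp^{-\rho}-\mu\right)-\varepsilon\mu\rho&\text{if }p\mid D.\end{cases}$$
Here $\mu$ is the number of $x\in\{2,-2\}$ with $\Phi(x)\equiv0\pmod p$, and $\varepsilon\in\{0,1\}$ is defined by $p\equiv(-1)^\varepsilon\pmod4$.

\item Suppose $\nu_p(t)\ge0$ and $p=2\mid D$. Put $a=\nu_2(t-2)$, $b=\nu_2(t+2)$ and $r=\max\{0,\floor{a/2}-1\}$, and define $\varepsilon\in\{0,1\}$ by $(t^2-4)/2^{a+b}\equiv(-1)^\varepsilon\pmod4$. Then $\rho=\min\{k,r\}$ and $\eta=m\lambda-\tau$, with $\lambda$ and $\tau$ as in Table \ref{tab:two}.

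\item Suppose $t=p^hu$ with $h<0$ and $\nu_p(u)=0$. Put $c=\nu_p(h)$ and $r=\nu_p(u^{p-1}-1)-1$. Then $\rho=\min\{k,c,r\}$ and
$$\eta=m\lambda+m-\gcd(m,h)+g\big(m-\gcd(m,(p-1)h)\big),$$
with $\lambda$ and $g$ as in Table \ref{tab:pole}.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|c}
conditions & $\lambda$ & $\tau$\\ \hline
$k=0$ & $\nu_2(D)/2$ & $\nu_2(D)/2$\\ \hline
$a=1$ & $q$ & $1$\\
$a=2$, $b$ even & $0$ & $2$\\
$a=2$, $b=3$ & $q/2$ & $0$\\
$a=2$, $b\ge5$ odd, $k=1$ & $2$ & $1$\\
$a=2$, $b=5$, $k\ge2$ & $0$ & $2-2\varepsilon$\\
$a=2$, $b\ge7$ odd, $k\ge2$ & $0$ & $2\varepsilon$\\
$a=3$ & $q/2+1$ & $2$\\
$a\ge4$ even, $k\le r$ & $2$ & $2k$\\
$a\ge4$ even, $k>r$ & $0$ & $2r-2$\\
$a\ge5$ odd, $k=1$ & $3$ & $3$\\
$a=5$, $k\ge2$ & $q/2+1$ & $2$\\
$a\ge7$ odd, $2\le k\le r$ & $5$ & $4+2\varepsilon(k-2)$\\
$a\ge7$ odd, $k>r$ & $q/2^r+1$ & $4+2\varepsilon(r-3)$
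\end{tabular}
\medskip
\caption{The case $p=2\mid D$. Below the first row, $k\ge1$.}\label{tab:two}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|c}
conditions & $\lambda$ & $g$\\ \hline
$k>c=0$ & $Q-1$ & $\rho$\\
$p$ odd, $k>c\ge1$, $r\ge c$ & $2Q-2$ & $\rho$\\
$p$ odd, $k>c\ge1$, $u^{p-1}\equiv1+h \pmod{p^{c+1}}$ & $1-Q$ & $\rho$\\
$p=2$, $k>c=1$, $u\equiv1\pmod4$ & $2Q-2$ & $\rho$\\
$p=2$, $k>c=1$, $u\equiv3\pmod8$ & $-Q$ & $\rho$\\
$p=2$, $k>c=1$, $u\equiv7\pmod8$ & $-Q-2$ & $\rho+1$\\
$p=2$, $k>c\ge2$, $r=c$ & $Q-2$ & $\rho$\\
$p=2$, $k>c\ge2$, $r>c$ & $Q-4$ & $\rho+1$\\ \hline
all other cases & $0$ & $\rho$
\end{tabular}
\medskip
\caption{The case $\nu_p(t)<0$. Here $Q=p^{k-c}$.}\label{tab:pole}
\end{table}

The values $s=\infty$ and $r=\infty$ are allowed. For odd $d$ and integral $t$, which includes the whole setting of \cite{Gassert14}, only case (1) and the first row of Table \ref{tab:two} occur, and $\mu=1$ whenever $p\mid D$. The theorem then reads as follows.

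\begin{cor}\label{cor:odd}
Let $d$ be odd and let $t\neq\pm2$ be an integer. For $p\mid d$, let $\rho_p$ and $\varepsilon_p$ be the numbers $\rho$ and $\varepsilon$ of Theorem \ref{th:main}(1). Then
$$\Delta(K)=d^d(-D)^{(d-1)/2}\prod_{p\mid d}p^{-2(d-dp^{-\rho_p})/(p-1)}\prod_{p\mid\gcd(d,D)}p^{-(d-dp^{-\rho_p})/2-\varepsilon_p\rho_p}.$$
\end{cor}

A prime contributes to the last product only if $t\equiv\pm2\pmod{p^3}$. So this product, and its dependence on $p$ modulo $4$, cannot be seen under the hypotheses of \cite{Gassert14}.

Allowing $t$ to be rational brings in two classical families. If $t=A+A^{-1}$ with $A\in\bbq$, then $K\cong\bbq[z]/(z^d-A)$ by Lemma \ref{lem:cover}. The discriminant of this pure field was given by Gassert \cite{Gassert17} and by Jakhar, Khanduja and Sangwan \cite{JKS20} under the assumption that, for each $p\mid d$, the exponent $\nu_p(A)$ is zero or prime to $p$. Theorem \ref{th:main} needs no such assumption. Next, let $d$ be odd and let $A^{d/2}T_d(x/\sqrt A)-B$ be a separable de Moivre polynomial with $A,B\in\bbq^\times$. If $x$ is a root, then $x^2/A-2$ is a root of $\Phi$ for $t=B^2/A^d-2$, and it generates the same field because $T_d$ is odd. So these fields are covered as well, and among them are all cubic fields.

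The polynomial $\Phi$ is in general not regular in the sense of Ore, so its Newton polygons need not give the index. We therefore adjoin $\sqrt{t^2-4}$, which turns $K$ into a radical extension, compute the maximal order there, and descend. Section \ref{sec:prelim} sets this up. The three cases of Theorem \ref{th:main} are proved in sections \ref{sec:regular}, \ref{sec:two} and \ref{sec:pole}. In section \ref{sec:basis} we collect from these proofs a basis of $\OO_K$ at every prime (Theorem \ref{th:basis}).

\section{Preliminaries: The quadratic cover and local tools}\label{sec:prelim}

From here on we work over $\bbq_p$, and $t$ may be any element of $\bbq_p\smallsetminus\{\pm2\}$.

\begin{notation}
An \emph{algebra} is a finite product $A$ of finite extensions of $\bbq_p$. Its maximal order is $\OO_A$, and $\delta(A)$ is the exponent of $p$ in the discriminant of $\OO_A$ over $\bbz_p$. Let $v$ be the valuation on $\overline{\bbq}_p$ with $v(p)=1$. For $x\in A$, a statement about $v(x)$ refers to all images of $x$ in $\overline\bbq_p$. If $M$ is a field, $v_M$ is its valuation with value group $\bbz$. We put
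$$C(k,\rho)=kp^k-2\sum_{j=1}^\rho p^{k-j},$$
so that Theorem \ref{th:main} asserts $\nu_p(\Delta(K))=mC(k,\rho)+\eta$. For $1\le\rho\le k$ we have
\begin{equation}\label{eq:C}
C(k,\rho)-C(k-1,\rho-1)=k(q-q/p)-q/p,
\end{equation}
and for $p=2$ the right side equals $C(k-1,0)$.
\end{notation}

Define
$$E=\bbq_p[\alpha]/(\alpha^2-t\alpha+1),\qquad K_n=\bbq_p[x]/(T_n(x)-t),\qquad L_n=E[Z]/(Z^n-\alpha).$$
Equivalently, $L_n=\bbq_p[Z,Z^{-1}]/(Z^n+Z^{-n}-t)$. Let $\sigma$ be the involution $Z\mapsto Z^{-1}$, and write $\Tr y=y+\sigma y$. We regard $L_n$ as a subalgebra of $L_{nn'}$ by $Z\mapsto Z^{n'}$. The generator $Z$ of $L_q$ will be called $z$, and that of $L_m$ will be called $\xi$. For rational $t$ we have $\nu_p(\Delta(K))=\delta(K_d)$, and $\sqrt D$ denotes a rational multiple of $\alpha-\alpha^{-1}$ whose square is $D$.

\begin{lem}\label{lem:cover}
The map $x\mapsto Z+Z^{-1}$ identifies $K_n$ with the fixed algebra of $\sigma$, and $L_n=K_n\otimes E$. Moreover $L_d=L_q\otimes_EL_m$. If $t\in\bbz_p$, then
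$$\OO_{L_d}=\OO_{L_q}\otimes_{\OO_E}\OO_E[\xi]=\bigoplus_l\OO_{L_q}\xi^l,$$
where $l$ runs through any system of residues modulo $m$.
\end{lem}

\begin{proof}
We have $\bbq_p[Z,Z^{-1}]=\bbq_p[x]\oplus(Z-Z^{-1})\bbq_p[x]$, which gives the first claim. The invertible element $\alpha-\alpha^{-1}$ interchanges the two eigenspaces of $\sigma$, which gives the second. Since $\gcd(q,m)=1$, the map $L_q\otimes_EL_m\to L_d$ is onto, and the dimensions agree. If $t\in\bbz_p$, then $\alpha$ is a unit and $X^m-\alpha$ has unit discriminant.
\end{proof}

As in \cite{Gassert14}, we use Ore's theorem of the index, but we need it over extensions of $\bbq_p$. Let $M/\bbq_p$ be finite with uniformizer $\pi$, and let $f=\sum a_iY^i\in\OO_M[Y]$. The Newton polygon of $f$ is the lower convex hull of the points $(i,v_M(a_i))$. If $(i_0,j_0),\dots,(i_n,j_n)$ are the lattice points on a side, from left to right, then the \emph{residual polynomial} of that side is the reduction of $\sum_l a_{i_l}\pi^{-j_l}X^l$.

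\begin{thm}[Ore; see \cite{GMN12}, section 4.4]\label{th:ore}
Let $f\in\OO_M[Y]$ be monic and separable, with $f(0)\ne0$ and $f\equiv Y^{\deg f}\pmod\pi$, and let $A=M[Y]/(f)$. If all residual polynomials are separable, then the length of the $\OO_M$-module $\OO_A/\OO_M[Y]$ is the number of lattice points with positive coordinates on or below the polygon.
\end{thm}

\begin{defn}
Suppose that all field factors of an algebra $A$ have the same ramification index $e$. A \emph{frame} of $A$ is a pair $(\Gamma,\varpi)$, where $v(\varpi)=1/e$ and $\Gamma\subset\OO_A$ reduces to an $\bbf_p$-basis of $\OO_A/\varpi\OO_A$. The elements $\gamma\varpi^i$ with $\gamma\in\Gamma$ and $0\le i<e$ then form a $\bbz_p$-basis of $\OO_A$.
\end{defn}

\begin{lem}\label{lem:frame}
Let $(\Gamma,\varpi)$ be a frame of $A$.
\begin{enumerate}
\item[(U)] Let $p=2$ and $A'=A[x]/(x^2-y)$ with $y\in1+4\OO_A$. Put $\gamma=(1+x)/2$. Then $(\Gamma\cup\gamma\Gamma,\varpi)$ is a frame of $A'$, and $\delta(A')=2\delta(A)$.
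\item[(R)] Let $A'=A[x]/(x^{p^n}-y)$ with $v(y-1)=v(\varpi)$. Then $(\Gamma,x-1)$ is a frame of $A'$, and $\delta(A')=p^n(\delta(A)+n\dim A)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (U), $\gamma$ is a root of $X^2-X-(y-1)/4$, whose discriminant $y$ is a unit. In (R), $x-1$ is a root of $(1+X)^{p^n}-y$, which is Eisenstein over each factor of $A$. So the different is generated by $p^nx^{p^n-1}$.
\end{proof}

\section{Discriminant calculations: When $E$ is at most tamely ramified}\label{sec:regular}

In this section $t$ and $p$ are as in Theorem \ref{th:main}(1). If $p\nmid D$, put $e=1$ and $\pi=p$. If $p\mid D$, so that $p$ is odd, put $e=2$ and $\pi=\sqrt D$. In both cases $\pi$ generates the radical of $\OO_E$. Set
$$N=p^2-1,\qquad u=\alpha^N,\qquad w=z^N,\qquad Y=w-1.$$
Then $w^q=u\equiv1\pmod\pi$, and $\OO_E[w]=\OO_E[z]$ because $\gcd(N,q)=1$. From $(u-1)^2=u(T_N(t)-2)$ we get $v(u-1)=s$. If $e=1$, then $s$ is a positive integer or $\infty$. If $e=2$, then $u\ne1$, since otherwise $E$ would be unramified, and $s=v(u-u^{-1})\in\frac12+\bbz$, since $u-u^{-1}\in\bbq_p\sqrt D$. Consequently
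\begin{equation}\label{eq:s}
s-\rho\ge\frac1e\ge\frac1{p-1},\qquad\text{and}\qquad s-\rho=\frac1e\ \text{ if }\rho<k.
\end{equation}

\begin{notation}
For $0\le j\le\rho$ put $q_j=q/p^j$ and
$$S_j=p^{-j}\left(1+w^{q_j}+w^{2q_j}+\dots+w^{q-q_j}\right).$$
For $j<\rho$ put $f_j=q_j-q_{j+1}$, and put $f_\rho=q_\rho$. Each integer $n$ with $0\le n<q$ is uniquely of the form $n=q-q_j+i$ with $0\le j\le\rho$ and $0\le i<f_j$. Define
$$B_n=S_jY^i\Big(\frac{\sqrt D}{p}\Big)^{\kappa},\qquad\text{where }\kappa=\begin{cases}1&\text{if }e=2,\ j<\rho\text{ and }i\ge f_j/2,\\0&\text{otherwise.}\end{cases}$$
\end{notation}

When $E$ is split, the polygon in the next proof is the one used for pure fields in \cite{Gassert17,JKS20}, and sums like $S_j$ occur in the bases of \cite{JKS21}. The factor $\sqrt D/p$ accounts for the ramification of $E$.

\begin{prop}\label{prop:B}
For any units $u_0,\dots,u_{q-1}$ of $\OO_E[w]$, the elements $u_nB_n$ form an $\OO_E$-basis of $\OO_{L_q}$. The discriminant of this basis over $E$ has valuation $C(k,\rho)-(e-1)(q-q_\rho)/2$.
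\end{prop}

\begin{proof}
Let $\Lambda$ be the $\OO_E$-span of the $B_n$. For $j<\rho$, the element $pS_{j+1}$ is $S_j$ times the $q_j$-th cyclotomic polynomial evaluated at $w$. Also $(w^{q_\rho}-1)S_\rho=(u-1)/p^\rho$. Hence there are $G_j\in\bbz[Y]$ with $\deg G_j<f_j$ such that
\begin{equation}\label{eq:rel}
S_jY^{f_j}=p\big(S_{j+1}-S_jG_j\big)\quad(j<\rho),\qquad S_\rho Y^{f_\rho}=\frac{u-1}{p^\rho}-pS_\rho G_\rho.
\end{equation}
Since $B_0=1$ and $s>\rho$, it follows that each $YB_n$ either equals $B_{n+1}$ or lies in $\pi\Lambda$. So $\Lambda$ is an $\OO_E[w]$-module, and $Y$ acts on $\Lambda/\pi\Lambda$ by a strictly triangular matrix. By Nakayama's lemma, the $u_nB_n$ form a basis of $\Lambda$.

Next we show that $\Lambda\subset\OO_{L_q}$. Fix a homomorphism $L_q\to\overline\bbq_p$, and put $X=w^{q_j}-1$. Then
$$XS_j=\frac{u-1}{p^j}\qquad\text{and}\qquad S_j=\sum_{l=1}^{p^j}p^{-j}\binom{p^j}{l}X^{l-1}.$$
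If $v(X)<1/(p-1)$, the first identity and \eqref{eq:s} give $v(S_j)>0$. Otherwise the $l$-th term of the sum has valuation at least $(l-1)/(p-1)-\nu_p(l)\ge0$. So $S_j$ is integral, and so is $B_n$ when $\kappa=0$. When $\kappa=1$, the element $B_n^2=S_jY^{2i-f_j}\cdot S_jY^{f_j}\cdot D/p^2$ is integral by \eqref{eq:rel}.

It remains to compare lengths. If $E$ is split, we do so over each of its two factors. Each $B_n$ is $p^{-j}(\sqrt D/p)^\kappa$ times a monic integral polynomial of degree $n$ in $w$. Therefore $\Lambda/\OO_E[w]$ has length
\begin{equation}\label{eq:length}
e\sum_{j=1}^\rho q_j+(e-1)\frac{q-q_\rho}{2}.
\end{equation}
We apply Theorem \ref{th:ore} to $(1+Y)^q-u$. If $u=1$, we first replace $u$ by $1+p^n$ with $n$ large. This number is the $q$-th power of a unit, so neither $\rho$ nor the isomorphism class of the order changes.

Measure heights with $v$, so that lattice points have heights in $\frac1e\bbz$. The coefficients give the points $(0,s)$ and $(i,k-\nu_p(i))$ for $1\le i\le q$. By \eqref{eq:s}, the broken line through
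$$(0,s),\ (q_\rho,\rho),\ (q_{\rho-1},\rho-1),\ \dots,\ (q_0,0)$$
is convex, and all other points given by the coefficients lie strictly above it. So it is the Newton polygon. Its first segment has height $1/e$ or length $1$, and yields a linear polynomial. Every other segment yields a binomial of degree $e$, which is separable since $p\nmid e$. The segments are distinct sides unless $\rho\ge1$ and $s-\rho=1/(p-1)$. In that event the first two form one side, whose residual polynomial $c_0+c_1X+c_pX^p$ has $c_1\neq0$ and is again separable.

We now count the lattice points with positive coordinates on or below the polygon. There are $q_j$ at height $j$ for $1\le j\le\rho$, and none above height $\rho$. If $e=2$, there are also $(q_j+q_{j+1})/2$ at height $j+\frac12$ for $0\le j<\rho$. The total is \eqref{eq:length}, so $\Lambda=\OO_{L_q}$. The last claim follows because $\disc(X^q-u)$ has valuation $kq$.
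\end{proof}

We use the freedom in the units $u_n$ to diagonalize $\sigma$. Note that $\sigma B_n=(-1)^{i+\kappa}w^{-n}B_n$.

If $p$ is odd, put $B_n'=z^{-Nn/2}B_n$, so that $\sigma B'_n=(-1)^{i+\kappa}B_n'$. Let $\Xi$ consist of $1$, the elements $\xi^l\pm\xi^{-l}$ for $0<l<m/2$, and, if $m$ is even, one more element
$$\xi^{m/2}\pm\xi^{-m/2}=\xi^{-m/2}(\alpha\pm1),$$
where the sign is chosen so that the norm $2\pm t$ of $\alpha\pm1$ is a unit.

If $p=2$, put $\omega=(1+\sqrt D)/2$ and $B_n'=\Tr(\omega B_n)=(\omega\pm(1-\omega)w^{-n})B_n$. The factor in parentheses is congruent to $1$ modulo $(2,Y)$, so it is a unit of $\OO_E[w]$. Let $\Xi$ consist of $1$ and the elements $\Tr\xi^l$ and $\Tr(\omega\xi^l)$ for $0<l<m/2$.

\begin{thm}\label{th:regular}
Form the $d$ products $B_n'y$ with $0\le n<q$ and $y\in\Xi$, and multiply by $\sqrt D$ those that are not fixed by $\sigma$. The resulting set is a $\bbz_p$-basis of $\OO_{K_d}$, and Theorem \ref{th:main}(1) holds.
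\end{thm}

\begin{proof}
The set $\Xi$ is an $\OO_E$-basis of $\OO_E[\xi]$; for $p=2$ this holds because $\omega-\sigma\omega=\sqrt D$ is a unit. By Lemma \ref{lem:cover} and Proposition \ref{prop:B}, the products form an $\OO_E$-basis of $\OO_{L_d}$ consisting of eigenvectors of $\sigma$. For $p=2$ they are all fixed, and for odd $p$ we have $\OO_E=\bbz_p\oplus\bbz_p\sqrt D$. Taking invariants proves the first claim.

A basis of $K_d$ over $\bbq_p$ is also a basis of $L_d$ over $E$, with the same discriminant. If $p\nmid D$, this gives $\delta(K_d)=mC(k,\rho)$. If $p\mid D$, it gives
$$\delta(K_d)=mC(k,\rho)-\tfrac12(d-dp^{-\rho})+n_-,$$
where $n_-$ is the number of products with eigenvalue $-1$. In this case $t\equiv\pm2\pmod p$. The eigenvalues on $\Xi$ sum to $1$ if $m$ is odd. If $m$ is even, they sum to $2$ when $t\equiv2$ and to $0$ when $t\equiv-2$. So their sum is always $\mu$. For fixed $j<\rho$, the sum of $(-1)^{i+\kappa}$ over $0\le i<f_j$ is $2$ if $f_j/2=q_{j+1}(p-1)/2$ is odd and $0$ otherwise; that is, it is $2\varepsilon$. For $j=\rho$ the sum is $1$. Hence $d-2n_-=\mu(1+2\varepsilon\rho)$, which gives the stated value of $\eta$.
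\end{proof}

\begin{remark}
If $p\nmid t^2-4$, then $s=\nu_p(T_p(t)-t)$, because exactly one of the last two factors in $T_p(t)-t=\alpha^{-p}(\alpha^{p-1}-1)(\alpha^{p+1}-1)$ is a nonunit. If $p$ is odd and divides $t^2-4$, then $s=v(\alpha^2-1)=\frac12\nu_p(t^2-4)$.
\end{remark}

\begin{example}
Let $t=29$ and $d=3^n$. Then $D=93$, and at $p=3$ we have $s=3/2$ and $\rho=\varepsilon=1$. So
$$\Delta(K)=(-31)^{(3^n-1)/2}\cdot3^{\,n3^n-(3^n+3)/2}.$$
For $n=1$ this is $-31$, so $3$ is unramified in $K$ although it divides both $d$ and $D$. Indeed, $\Phi(3y+2)=27(y^3+2y^2+y-1)$, and this cubic has discriminant $-31$.
\end{example}

\section{Discriminant calculations: When $E$ is wildly ramified}\label{sec:two}

In this section $p=2$, $t\in\bbz_2$, and $E$ is a ramified field. We define $a,b,r,\rho,\varepsilon$ as in Theorem \ref{th:main}(2). Since $t$ is even, either $a=b=1$, or one of $a,b$ equals $2$ and the other is at least $3$. If $a+b$ is even, then $\delta(E)=2$, and $\varepsilon=1$ because $E$ is ramified. If $a+b$ is odd, then $\delta(E)=3$.

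\begin{prop}\label{prop:two}
Define $\lambda$ and $\tau$ by
$$\delta(L_q)=2C(k,\rho)+2\lambda,\qquad\delta(K_q)=C(k,\rho)+\lambda-\tau.$$
Then $\lambda$ and $\tau$ are given by Table \ref{tab:two}, with $\delta(E)$ in place of $\nu_2(D)$.
\end{prop}

Before proving this, we deduce the second case of the main theorem.

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
Since $m$ is odd, we may take $|l|<m/2$ in Lemma \ref{lem:cover}. Passing to invariants gives
\begin{equation}\label{eq:sum}
\OO_{K_d}=\OO_{K_q}\oplus\bigoplus_{0<l<m/2}\Tr(\OO_{L_q}\xi^l).
\end{equation}
We have $\tr_{L_d/L_q}\xi^n=0$ when $m\nmid n$. So the summands are orthogonal for the trace form. On the first summand this form is $m$ times the trace form of $K_q$, and on the others it is
$$\tr_{K_d/\bbq_2}\big(\Tr(x\xi^l)\Tr(y\xi^l)\big)=m\tr_{L_q/\bbq_2}(x\,\sigma y).$$
Hence $\delta(K_d)=\delta(K_q)+\frac{m-1}2\delta(L_q)=mC(k,\rho)+m\lambda-\tau$.
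\end{proof}

The number $2\tau=\delta(L_q)-2\delta(K_q)$ is the valuation of the absolute norm of the different of $L_q/K_q$. The next lemma reads it off from a frame.

\begin{lem}\label{lem:descent}
Let $(\Gamma,\varpi)$ be a frame of $L_q$.
\begin{enumerate}
\item If $\Gamma\subset K_q$, then $(\Gamma,\varpi\,\sigma\varpi)$ is a frame of $K_q$. If moreover $v(\varpi-\sigma\varpi)=x$, then $\tau=qx$. In particular, $\tau=|\Gamma|$ when $\varpi=z-1$.
\item If $\varpi=z-1$ and $\Gamma=\Gamma_0\cup\gamma\Gamma_0$ with $\Gamma_0\subset\OO_{K_q}$, $\gamma\in\OO_{L_q}$ and $\Tr\gamma=1$, then $(\Gamma_0,\Tr(\gamma\varpi))$ is a frame of $K_q$, and $\tau=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $\sigma$ acts trivially modulo $\varpi$. So each field factor of $L_q$ is a ramified quadratic extension of a factor of $K_q$, and $\varpi-\sigma\varpi$ generates the different. The ramification index of $L_q$ is $e=2q/|\Gamma|\ge2$. If $\varpi=z-1$, then $\varpi-\sigma\varpi=(z-1)(z+1)/z$ has valuation $2/e$.

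In (2), $\gamma-\sigma\gamma=2\gamma-1$ is a unit, so $\OO_{L_q}=\OO_{K_q}\oplus\gamma\OO_{K_q}$ is unramified over $\OO_{K_q}$. Also $\Tr(\gamma\varpi)=\varpi(\gamma-(1-\gamma)/z)$, and the second factor is congruent to $1$ modulo $\varpi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
For $k=0$ we have $L_q=E$ and $K_q=\bbq_2$, so assume $k\ge1$. For $0\le j\le k$ put
$$z_j=z^{q/2^j},\qquad\theta_j=z_j+z_j^{-1},\qquad y_j=z_j-z_j^{-1}.$$
Then $\theta_j^2=\theta_{j-1}+2$, $y_j^2=\theta_{j-1}-2$ and $\theta_jy_j=y_{j-1}$. So each of $\theta_j$ and $y_j$ generates $L_{2^j}$ over $L_{2^{j-1}}$. We have $(\alpha-1)^2=\alpha(t-2)$, and $z_{j+1}-1$ is a root of $X^2+2X-(z_j-1)$. It follows that
\begin{equation}\label{eq:halving}
v(z_j-1)=a/2^{j+1}\qquad\text{if }a\le4.
\end{equation}
We first treat $a\le4$. In most cases we apply Lemma \ref{lem:frame}(U) until \eqref{eq:halving} shows that $z_j-1$ is a uniformizer of $L_{2^j}$. Then Lemma \ref{lem:frame}(R) gives a frame $(\Gamma,z-1)$ of $L_q$ and the value of $\lambda$, and Lemma \ref{lem:descent} gives $\tau$.

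\smallskip\emph{Case $a=1$.} Here $\alpha-1$ is a uniformizer of $E$. So $\Gamma=\{1\}$, $\delta(L_q)=2q+2kq$, and $(\lambda,\tau)=(q,1)$.

\smallskip In the next three cases we write $t+2=2^bu$, so that $t-2=4(2^{b-2}u-1)$. If $b\ge4$, then $u\equiv-(-1)^\varepsilon\pmod4$.

\smallskip\emph{Case $a=2$, $b$ even.} Apply (U) with $x=\theta_1/2^{b/2}$, whose square is $u\equiv1\pmod 4$. Then $\delta(L_2)=4$, and $z_1-1$ is a uniformizer of $L_2$. So $\delta(L_q)=2kq$. As $\sigma x=x$, we get $(\lambda,\tau)=(0,2)$.

\smallskip\emph{Case $a=2$, $b=3$.} Apply (U) with $x=y_1/2$, whose square is $2u-1$. Then $\delta(L_2)=6$, and $z_1-1$ is a uniformizer of $L_2$. So $\delta(L_q)=2kq+q$. As $\sigma x=-x$, we get $(\lambda,\tau)=(q/2,0)$.

\smallskip\emph{Case $a=2$, $b\ge5$ odd.} Put $\pi=\theta_1/2^{(b-1)/2}$, $\iota=y_1/2$ and $\zeta=(1+\iota)/\pi$. Then $\pi^2=2u$, so $\delta(K_2)=3$. Also $\iota^2\equiv-1\pmod8$, so $v(\iota-1)=1/2$ and $\zeta^2\equiv\iota\pmod2$. Thus $v(\zeta-1)=1/4$, and $(\{1\},\zeta-1)$ is a frame of $L_2$. Since $\zeta-\sigma\zeta=2\iota/\pi$ has valuation $1/2$, we find $\delta(L_2)=8$, and $(\lambda,\tau)=(2,1)$ when $k=1$.

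Let $k\ge2$. We have $\theta_2^2=2(1+2^{(b-3)/2}\pi)$ and $y_2^2=-2(1-2^{(b-3)/2}\pi)$. Put $\beta=\pi$ if $b\ge7$, and $\beta=\pi(1+\pi)$ if $b=5$. Since $(1+\pi)^2\equiv-(1+2\pi)\pmod4$,
$$(\theta_2/\beta)^2\equiv-(y_2/\beta)^2\equiv\begin{cases}u\pmod 4&\text{if }b\ge7,\\-u\pmod 4&\text{if }b=5.\end{cases}$$
So (U) applies with $x=\theta_2/\beta$ if $b\ge7$ and $\varepsilon=1$, or if $b=5$ and $\varepsilon=0$. Otherwise it applies with $x=y_2/\beta$. Then $\delta(L_4)=16$, and $z_2-1$ is a uniformizer of $L_4$. Hence $\delta(L_q)=2kq$ and $\lambda=0$. We have $\tau=2$ for the first choice of $x$, and $\tau=0$ for the second.

\smallskip\emph{Case $a=3$.} By \eqref{eq:halving}, $v(z-1)=3/(2q)$. So $L_q$ is a totally ramified field with frame $(\{1\},\varpi)$, where $\varpi=(z-1)^i/2^j$ and $3i-2qj=1$. Over $E$, the polygon of $(1+Y)^q-\alpha$ is the single side from $(0,3)$ to $(q,0)$. Its residual polynomial is linear, and Theorem \ref{th:ore} gives length $q-1$. Therefore $\delta(L_q)=3q+2kq-2(q-1)$, and $\lambda=q/2+1$. Since $i$ is odd, $\sigma\varpi/\varpi-1=(-z)^{-i}-1$ has valuation $v(z+1)=3/(2q)$. So $v(\varpi-\sigma\varpi)=2/q$, and $\tau=2$.

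\smallskip\emph{Case $a=4$.} Now $\rho=1$, and $t=2+16u$ with $u\equiv-1\pmod4$. Apply (U) with $x=\theta_1/2$, whose square is $1+4u$, and put $\gamma_0=(1+x)/2$. Then $\delta(K_2)=0$ and $\delta(L_2)=4$, and $(\{1,\gamma_0\},1+y_0/8)$ is a frame of $L_2$. So $(\lambda,\tau)=(2,2)$ when $k=1$.

Let $k\ge2$. The unit $\gamma_0$ satisfies $\gamma_0^2=\gamma_0+u\equiv\gamma_0-1\pmod4$, and $y_2^2=4(\gamma_0-1)$. So (U) applies again with $x'=y_2/(2\gamma_0)$. Then $\delta(L_4)=8$, and $z_2-1$ is a uniformizer of $L_4$. Hence $\delta(L_q)=2(k-1)q=2C(k,1)$. As $\sigma x'=-x'$, we get $(\lambda,\tau)=(0,0)$.

\smallskip\emph{Case $a\ge5$.} Here $t+2=t_1^2$ with $t_1\in2+8\bbz_2$, and $T_q-t=(T_{q/2}-t_1)(T_{q/2}+t_1)$. Displaying the parameter in the notation, we have
\begin{equation}\label{eq:split}
K_q(t)=K_{q/2}(t_1)\times K_{q/2}(-t_1),\qquad L_q(t)=L_{q/2}(t_1)\times L_{q/2}(-t_1).
\end{equation}
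Since $t^2-4=t_1^2(t_1^2-4)$, the parameters $t$ and $\pm t_1$ have the same $E$ and $\varepsilon$. The pair $(a,b)$ becomes $(a-2,2)$ for $t_1$ and $(2,a-2)$ for $-t_1$. Accordingly $\rho$ becomes $\rho-1$ and $0$. By \eqref{eq:C}, the pair $(\lambda,\tau)$ is the sum of the pairs of the two factors. For $k=1$ this sum is $(\delta(E),\delta(E))$. For $k\ge2$ we argue by induction on $a$.
\begin{itemize}
\item If $a$ is even, the second factor adds $(0,2)$ to the entry for $(a-2,k-1)$.
\item If $a=5$, the sum is $(q/4+1,2)+(q/4,0)$.
\item If $a\ge7$ is odd and $k=2$, the sum is $(3,3)+(2,1)$.
\item If $a=7$ and $k\ge3$, the sum is $(q/4+1,2)+(0,2-2\varepsilon)$.
\item If $a\ge9$ is odd and $k\ge3$, the second factor adds $(0,2\varepsilon)$ to the entry for $(a-2,k-1)$.
\end{itemize}
Each of these agrees with Table \ref{tab:two}.
\end{proof}

\begin{example}
Let $d=4$, so that $\Phi=x^4-4x^2+2-t$. Theorem \ref{th:main} gives the following values.
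$$\begin{array}{c|c|c|c}
t&(a,b)&K&\Delta(K)\\ \hline
6&(2,3)&\bbq\big((1+\sqrt2)^{1/2}\big)\rule{0pt}{2.8ex}&-2^{10}\\
10&(3,2)&\bbq\big((\sqrt3-1)^{1/2}\big)&-2^9\cdot3^2\\
30&(2,5)&\bbq\big((1+2\sqrt2)^{1/2}\big)&-2^8\cdot7\\
-14&(4,2)&\bbq(\sqrt{-1},\sqrt3)&2^4\cdot3^2\\
34&(5,2)&\bbq(\sqrt2)\times\bbq(\sqrt{-1})&-2^5
\end{array}$$
\end{example}

\section{Discriminant calculations: Primes in the denominator of $t$}\label{sec:pole}

Let $h=\nu_p(t)<0$ and $c=\nu_p(h)$. Then $X^2-tX+1$ has a root in $\bbq_p$ of valuation $h$, which we now call $\alpha$. So $E$ is split, and Lemma \ref{lem:cover} gives
$$K_n\cong P_n(\alpha):=\bbq_p[Z]/(Z^n-\alpha).$$
We have $\alpha/t\equiv1\pmod{p^{2|h|}}$ and $2|h|\ge2p^c\ge c+2$. The data in Theorem \ref{th:main}(3) depend on $u$ only modulo $p^{c+2}$, so we may compute them from $\alpha$ in place of $t$. Accordingly, in this section $\alpha=p^hu$ is any element of $\bbq_p$ with $h\ne0$ and $u\in\bbz_p^\times$, and $c,r,\rho,Q$ are defined from $h$ and $u$.

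The algebras $P_n(\alpha)$ have been studied extensively. Berwick \cite{Berwick27} investigated their integral bases, and V\'elez \cite{Velez88}, Smith \cite{Smith24}, and Scofield and Smith \cite{SS25} found their ramification indices and residue degrees. Coleman and McCallum, Prapavessi, and Miki computed the conductors of the associated Kummer extensions of $\bbq_p(\zeta_q)$ (see Sharifi \cite{Sharifi01}), and $\delta(P_q(\alpha))$ could be extracted from these. We argue directly because we also want frames. The method of following a unit up a radical tower while constructing uniformizers is in the spirit of Viviani \cite{Viviani04} and Obus \cite{Obus14}.

\begin{defn}
Let $M/\bbq_p$ be finite and $y\in M^\times$. We say that $y$ has \emph{level} $0$ if $p\nmid v_M(y)$. For $0<j<p$, we say that $y$ has \emph{level} $j$ if $y=\beta^px$ with $\beta\in M$ and $v_M(x-1)=j$.
\end{defn}

\begin{lem}\label{lem:level}
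Let $M$ have ramification index $e$ and residue degree $f$ over $\bbq_p$, and let $y\in M$ have level $j<\min\{p,e\}$. Then $M(y^{1/p^n})/M$ is totally ramified of degree $p^n$, and
$$\delta\big(M(y^{1/p^n})\big)=p^n\delta(M)+f\big(np^ne+(1-j)(p^n-1)\big).$$
\end{lem}

\begin{proof}
By induction it suffices to treat $n=1$ and to show that $y'=y^{1/p}$ has level $j$ in $M'=M(y')$. Let $\pi$ be a uniformizer of $M$, and let $\mm$ and $\mm'$ be the maximal ideals of $\OO_M$ and $\OO_{M'}$.

If $j=0$, choose $i,l$ with $iv_M(y)+lp=1$. Then $y'^i\pi^l$ is a $p$-th root of a uniformizer of $M$. So it is a uniformizer of $M'$, the discriminant of $M'/M$ has exponent $pe+p-1$, and $v_{M'}(y')=v_M(y)$.

Let $j>0$ and $y=\beta^px$. Since $(1+\mm)^p\subset1+\mm^{j+1}$, we may take $\beta$ to be a power of $\pi$ times a root of unity of order prime to $p$. Put $X=y'/\beta-1$. As $j<e$, the polygon of $(1+X)^p-x$ is the single side from $(0,j)$ to $(p,0)$. So $M'/M$ is totally ramified of degree $p$, $v_{M'}(X)=j$, and $X^i\pi^l$ is a uniformizer when $ij+lp=1$. Theorem \ref{th:ore} gives length $(j-1)(p-1)/2$, so the discriminant of $M'/M$ has exponent $pe+(1-j)(p-1)$.

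Since $y'=\beta(1+X)$, it remains to show that $M^\times\subset M'^{\times p}(1+\mm'^{\,j+1})$. The group $M^\times$ is generated by its $p$-th powers, $1+\mm$ and $x-1$. We have $1+\mm\subset1+\mm'^{\,p}$ with $p>j$, and
$$v_{M'}\Big(\frac{x-1}{X^p}-1\Big)=v_{M'}(pX^{1-p})=pe-(p-1)j>j.\qedhere$$
\end{proof}

\begin{lem}\label{lem:first}
Let $F/\bbq_p$ be unramified of degree $f$, let $y_0=p^{ph'}(1-pA)$ with $h'\in\bbz$ and $A\in\OO_F^\times$, and let $n\ge1$. If $n=1$ or $h'\not\equiv A\pmod p$, then $F(y_0^{1/p^n})/F$ is totally ramified of degree $p^n$, with $\delta=fnp^n$. If $h'\equiv A\pmod p$ and $p$ is odd, the same holds with $\delta=f(np^n+1-p^{n-1})$.
\end{lem}

\begin{proof}
Write $y=y_0^{1/p}=p^{h'}(1+\pi)$ and $M=F(y)$. By Lemma \ref{lem:frame}(R), $M/F$ is totally ramified of degree $p$ with uniformizer $\pi$, and $\delta(M)=fp$. The equation $(1+\pi)^p=1-pA$ says that $p=-\pi^p/(A+H)$, where $H=((1+\pi)^p-1-\pi^p)/p$. Units of $F$ are $p$-th powers modulo $\pi^p$. So $y$ is a $p$-th power times a unit
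$$x\equiv(1+\pi)(1+H/A)^{-h'}\pmod{\pi^p}.$$
Thus $x\equiv1+(1-h'/A)\pi\pmod{\pi^2}$, and $y$ has level $1$ unless $h'\equiv A$. If $h'\equiv A$ and $p$ is odd, then $H\equiv\pi-\pi^2/2\pmod{\pi^3}$ gives $x\equiv1+\pi^2/(2A)\pmod{\pi^3}$, so $y$ has level $2$. Now apply Lemma \ref{lem:level}.
\end{proof}

\begin{prop}\label{prop:pole}
With $\lambda$ and $g$ as in Table \ref{tab:pole}, we have $\delta(P_q(\alpha))=C(k,\rho)+\lambda$, and the residue degrees of the field factors of $P_q(\alpha)$ sum to $g+1$. If $p$ is odd, all factors are totally ramified; one has degree a power of $p$, and each of the others has degree $p-1$ times a power of $p$. If $p=2$, all ramification indices are powers of $2$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. If $c=0$, then $\alpha$ has level $0$, and Lemma \ref{lem:level} gives $\lambda=q-1$. So assume $k,c\ge1$.

\smallskip\emph{Case $r=0$.} Scaling $z$ by a $(p-1)$-th root of unity, we may assume $u=1-pA$ with $A\in\bbz_p^\times$. The condition $h/p\equiv A\pmod p$ holds exactly when $c=1$ and $u^{p-1}\equiv1+h\pmod{p^2}$. So Lemma \ref{lem:first} proves the claim, except when $p=2$, $c=1$ and $k\ge2$.

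In that situation put $y=z^{q/4}$, $\iota=y^2/2^{h/2}$, $\pi=1+\iota$ and $\beta=2^{(h-2)/4}\pi/y$. Then $\iota^2=u\equiv3\pmod4$, so $M=P_2(\alpha)$ is a ramified field with uniformizer $\pi$ and $\delta(M)=2$. Also
$$P_4(\alpha)=M[\beta],\qquad\beta^2=1+\frac{1+u}{2\iota}.$$
If $u\equiv7\pmod8$, Lemma \ref{lem:frame}(U) applies with $x=\beta$. So $\delta(P_4(\alpha))=4$, the residue degrees sum to $2$, and $y$ has level $0$ in each factor. Lemma \ref{lem:level} gives $\delta(P_q(\alpha))=kq-q/2-2$.

If $u\equiv3\pmod8$, then $(\iota\beta)^2\equiv1+2\pi\pmod4$. So $\Pi=(\iota\beta-1)/\pi$ satisfies an Eisenstein equation $\Pi^2+(2/\pi)\Pi=\pi'$, where $\pi'$ is a uniformizer of $M$. Its derivative $2\Pi+2/\pi$ has valuation $1/2$, whence $\delta(P_4(\alpha))=6$. Now $y\iota\beta$ is an element of $M$ of odd valuation, while $\iota\beta$ and all units of $M$ are congruent to $1$ modulo $\Pi^2$. Since $\pi'=\Pi^2(1+2/(\pi\Pi))$ has level $1$ in $P_4(\alpha)$, so does $y$. Lemma \ref{lem:level} gives $\delta(P_q(\alpha))=kq-q/2$.

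\smallskip\emph{Case $r\ge1$, $p$ odd.} Here $\alpha=\alpha_1^p$, where $\alpha_1\in\bbq_p$ has invariants $(c-1,r-1)$. With $M=\bbq_p(\zeta_p)$,
\begin{equation}\label{eq:splitodd}
P_q(\alpha)=P_{q/p}(\alpha_1)\times M[z]/(z^{q/p}-\zeta_p\alpha_1).
\end{equation}
In $M$, the element $\zeta_p\alpha_1$ has level $j=0$ if $c=1$, and level $j=1$ if $c\ge2$. Since $\delta(M)=p-2$, Lemma \ref{lem:level} shows that the second factor is a totally ramified field with
$$\delta=k(q-q/p)-q/p+(1-j)(q/p-1).$$
By \eqref{eq:C}, $\lambda=2Q-2$ if $c=1$. If $c\ge2$, then $\lambda$ is the same for $(\alpha,k)$ and $(\alpha_1,k-1)$. These two pairs have the same $Q$ and lie in the same row of the table, because $(1+x)^p\equiv1+px\pmod{p^2x}$ for $x\in p\bbz_p$.

\smallskip\emph{Case $r=1$, $p=2$.} Here $\rho=1$, and $F=P_2(\alpha)=\bbq_2(\sqrt u)$ is the unramified quadratic field. This settles $k=1$. Let $k\ge2$. If $c=1$, then $\sqrt\alpha$ has level $0$ in $F$, and Lemma \ref{lem:level} gives $\delta(P_q(\alpha))=(k-1)q+q-2=C(k,1)+2Q-2$. If $c\ge2$, write $\sqrt u=1-2A$. Then $A^2-A=(u-1)/4$ is odd, so the residue of $A$ is not in $\bbf_2$. Lemma \ref{lem:first}, applied to $\sqrt\alpha$, gives $\delta(P_q(\alpha))=(k-1)q=C(k,1)$. In both cases $P_q(\alpha)$ is a field of residue degree $2$.

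\smallskip\emph{Case $r\ge2$, $p=2$.} Here $\alpha=\alpha_1^2$ with $\alpha_1=2^{h/2}u_1$ and $\nu_2(u_1-1)=r$, and
\begin{equation}\label{eq:spliteven}
P_q(\alpha)=P_{q/2}(\alpha_1)\times P_{q/2}(-\alpha_1).
\end{equation}
The invariants of $\alpha_1$ and $-\alpha_1$ are $(c-1,r-1)$ and $(c-1,0)$. Modulo $8$, the unit $-u_1$ is $3$ if $r=2$ and $7$ if $r>2$. Both $g+1$ and, by \eqref{eq:C}, $\lambda$ are additive in \eqref{eq:spliteven}. If $k\le c$ or $c\ge3$, the second factor has $\lambda=g=0$, and the first lies in the same row of the table as $P_q(\alpha)$. If $k>c=1$, both factors have $(\lambda,g)=(Q-1,0)$. If $k>c=2$, the first has $(\lambda,g)=(2Q-2,1)$, and the second has $(-Q,0)$ for $r=2$ and $(-Q-2,1)$ for $r>2$. In each case we obtain the entry of Table \ref{tab:pole}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(3)]
We have $P_d(\alpha)=P_q(\alpha)[\xi]/(\xi^m-\alpha)$. Let $M$ be a field factor of $P_q(\alpha)$ with ramification index $e$, residue degree $f$ and uniformizer $\varpi$. After an unramified base change, the $m$-th roots of unity act on $M[\xi]/(\xi^m-\alpha)$, and since $p\nmid m$ the maximal order is the sum of its eigenspaces. So the maximal order of $M[\xi]/(\xi^m-\alpha)$ is
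\begin{equation}\label{eq:tame}
\bigoplus_{l=0}^{m-1}\OO_M\,\xi^l\varpi^{-\floor{leh/m}}.
\end{equation}
Its discriminant over $\OO_M$ has exponent $2\sum_l(leh/m-\floor{leh/m})=m-\gcd(m,eh)$. Summing over the factors gives
$$\delta(P_d(\alpha))=m\,\delta(P_q(\alpha))+\sum_Mf\big(m-\gcd(m,eh)\big),$$
and Proposition \ref{prop:pole} completes the proof.
\end{proof}

\begin{example}
Let $d=9$ and $p=3$. Both $54=3^3\cdot2$ and $108=3^3\cdot4$ have $c=1$ and $r=0$, but only $54$ satisfies $u^2\equiv1+h\pmod 9$. So $\bbq(\sqrt[9]{54})$ has discriminant $2^8\cdot3^{16}$, while $\bbq(\sqrt[9]{108})$ has discriminant $2^8\cdot3^{18}$. The prime $3$ is totally ramified in both fields.
\end{example}

\section{Integral basis}\label{sec:basis}

We return to $t\in\bbq\smallsetminus\{\pm2\}$ and record the bases that the preceding proofs produce.

In case (2) of Theorem \ref{th:main}, repeated use of \eqref{eq:split} splits $L_q$ and $K_q$ into factors with $k=0$ or $a\le4$. The idempotents at each step are $(t_1\pm\theta_1)/(2t_1)$. The factors with $k=0$ are $E$ and $\bbq_2$, with bases $\{1,\sqrt D/2\}$ and $\{1\}$. For the other factors, the proof of Proposition \ref{prop:two} and Lemma \ref{lem:descent} give explicit frames. Let $\BB(L_q)$ and $\BB(K_q)$ be the unions of the resulting bases of the factors.

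In case (3), repeated use of \eqref{eq:splitodd} or \eqref{eq:spliteven} splits $P_q(\alpha)$ into factors with frames $(\Gamma,\varpi)$. The uniformizer $\varpi$ comes from the recursion in the proof of Lemma \ref{lem:level}, starting from $p$, from $\zeta_p-1$, or from the elements $\pi$ and $\Pi$ of Lemma \ref{lem:first} and Proposition \ref{prop:pole}. The set $\Gamma$ is $\{1\}$, with two exceptions for $p=2$. It is $\{1,(1+\sqrt u)/2\}$ for a factor with $r=1$ and $k,c\ge1$, and it is $\{1,(1+\beta)/2\}$ for a factor with $k>c=1$ and $u\equiv7\pmod8$.

\begin{thm}\label{th:basis}
For every $d$, $t$ and $p$, the following set $\BB_p$ is a $\bbz_p$-basis of $\OO_K\otimes\bbz_p$. The cases are those of Theorem \ref{th:main}.
\begin{enumerate}
\item $\BB_p$ is the set in Theorem \ref{th:regular}.
\item $\BB_p=\BB(K_q)\cup\{\Tr(y\xi^l):y\in\BB(L_q),\ 0<l<m/2\}$.
\item $\BB_p$ consists of the elements $\gamma\,\xi^l\varpi^{\,i-\floor{leh/m}}$ with $\gamma\in\Gamma$, $0\le i<e$ and $0\le l<m$. Here $(\Gamma,\varpi)$ runs through the frames of the factors of $P_q(\alpha)$, and $e=1/v(\varpi)$.
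\end{enumerate}
\end{thm}

\begin{proof}
We have $\OO_K\otimes\bbz_p=\OO_{K_d}$. The three statements follow from Theorem \ref{th:regular}, \eqref{eq:sum} and \eqref{eq:tame}, respectively.
\end{proof}

\begin{cor}
Let $n$ be the denominator of $t$, and let $R=\bbz[n\theta]$. For each prime $p$ dividing $\disc(R)$, express the elements of $\BB_p$ in the power basis of $R$, and replace each coefficient by an element of $\bbz[1/p]$ congruent to it modulo $\bbz_p$. The resulting elements of $K$, together with $R$, span $\OO_K$ over $\bbz$.
\end{cor}

\begin{proof}
An element obtained from $\BB_p$ differs from the original by an element of $R\otimes\bbz_p$, and it lies in $R\otimes\bbz_{p'}$ for every prime $p'\ne p$. So the span and $\OO_K$ have the same completion at every prime.
\end{proof}

\begin{remark}
If $d$ is odd and $t\in\bbz$, no approximation is needed. The formulas for $\BB_p$ then involve only rational numbers, $z$, $\xi$ and $\sqrt D$, and they define elements of $\OO_K$.
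\end{remark}

\end{document}
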